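\documentclass[3p,times,twocolumn]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{A Gap Equation for the Cosmological Constant in Resummed Quantum Gravity and General Constraints on SUSY GUTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ward's resummed quantum gravity the infrared cut-off of the massless particles is set by the cosmological constant. We impose this relation self-consistently on the one-loop vacuum energy and solve the resulting gap equation with explicit error bounds. Its unique positive solution is $\rho_\Lambda\cong 0.0786\,M_{Pl}^4\,e^{-\sigma}/\sigma$, where $\sigma=\sqrt{20/A}$ and $A$ is a graded sum over the massive particles. The solution involves no transition time and no $t^{-2}$ dilution law, and we show that this law, as used in the existing estimate, conflicts with nucleosynthesis. A value as small as the observed one requires new bosons and a cancellation of one part in forty. We derive general constraints on susy GUT spectra and discuss consistency checks and limitations.
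\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}
Quantum general relativity may be predictive at all scales if its couplings flow to a non-trivial UV fixed point, as Weinberg proposed~\cite{wein1}. Evidence for this has come from the exact renormalization group~\cite{reuter}; see Ref.~\cite{eich} for a current review. By a different route, Ward~\cite{bw1,bw2i} has applied Yennie-Frautschi-Suura exponentiation~\cite{yfs} to the Einstein-Hilbert theory. In the resulting resummed quantum gravity (RQG) the propagators are exponentially damped in the deep Euclidean regime, and each particle makes a finite contribution to the vacuum energy.
\par
In Refs.~\cite{drkuniv,bw14} this vacuum energy is combined with the Planck scale cosmology of Bonanno and Reuter~\cite{reuter1,reuter2}. It is evaluated at a transition time $t_{tr}\sim25t_{Pl}$ and then diluted as $t^{-2}$, following Ref.~\cite{bz}. The result is $\rho_\Lambda\cong(2.4\times10^{-3}\,\text{eV})^4$, with a stated uncertainty of a factor $10^4$ from $t_{tr}$. An Einstein-Heisenberg consistency condition was later argued to reduce this to a factor ${\cal O}(10)$~\cite{bw15,bw20}, which is the best result in this approach known to us. The implications for susy GUTs were worked out for one illustrative spectrum, and the general case was left open~\cite{bw14,bw20}.
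\par
Our starting point is that this calculation takes the observed $\Lambda$ as an input, through the infrared cut-off for the photon, the gluons and the graviton. We require instead that the $\Lambda$ which enters the loops equal the $\Lambda$ which they produce. This gives a gap equation whose solution is constant in time and exponentially small. Neither $t_{tr}$ nor the age of the universe appears in it, so that the main uncertainty of Refs.~\cite{drkuniv,bw14,bw15} is absent. At the observed value our closed form solves the equation to $0.25\%$, and a GUT scale vacuum energy shifts the solution by less than $0.5\%$. Along the way we replace the leading-logarithm evaluation of the vacuum integral by two-sided bounds, which corrects $\lambda_*$ by $8\%$. We also obtain constraints on susy spectra that do not depend on the GUT group.
\par
Related ideas have appeared in other settings. The feedback of $\Lambda$ on itself through graviton fluctuations is studied in Refs.~\cite{tv,tw,wett}, and its relaxation by terms that are singular at small curvature in Ref.~\cite{bss}. An exponentially small $\Lambda$ from a BCS gap equation for a fermion condensate is proposed in Ref.~\cite{amm}, and a spectral self-consistency equation in de Sitter space in Ref.~\cite{bdm}. Boson-fermion sum rules for the vacuum energy go back to Pauli and to Zeldovich~\cite{zeld}. To our knowledge the RQG gap equation, its solution and its consequences are new.
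\par
Two cautions are in order. Our results are conditional on the one-loop RQG vacuum energy and on its infrared prescription, Eqs.~(\ref{vac}) and (\ref{ir}) below, which we do not derive. Also, we do not obtain the observed number from the Standard Model (SM) alone. We obtain $\Lambda$ as a function of the particle spectrum, and the observed value then requires particles beyond the SM.
\par
The plan is as follows. Section 2 tests the $t^{-2}$ law against the improved Friedmann equations. Section 3 evaluates the RQG vacuum integral and $\lambda_*$. Section 4 solves the gap equation, applies it to susy GUTs and takes up consistency checks.

\section{\bf Planck Scale Cosmology and the $t^{-2}$ Law}
For a flat Robertson-Walker metric with Hubble rate $H=\dot a/a$ and a fluid with $p=\omega\rho$, the improved equations of Ref.~\cite{reuter2} are
\begin{equation}
\begin{split}
H^2&=\frac{\Lambda}{3}+\frac{8\pi}{3}G_N\rho,\\
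\dot\rho+3(1+\omega)H\rho&=-\frac{\dot\Lambda+8\pi\rho\dot G_N}{8\pi G_N}.
\end{split}
\label{frw}
\end{equation}
This is the realization of the Bianchi identity adopted for the estimate in Ref.~\cite{bw14}. Differentiating the first equation and using the second, one has~\cite{reuter2}
\begin{equation}
\dot H=-\tfrac32(1+\omega)\left(H^2-\Lambda/3\right).
\label{ric}
\end{equation}
\par
With $\rho_\Lambda=\Lambda/(8\pi G_N)$, the dilution law of Refs.~\cite{drkuniv,bw14} is $\rho_\Lambda(t)=\rho_\Lambda(t_{tr})\,t_{tr}^2/t^2$ in both the radiation and the matter eras. Once $G_N$ has stopped running this means
\begin{equation}
\Lambda(t)=C/t^2
\label{dil}
\end{equation}
for a constant $C>0$. The numbers in Ref.~\cite{bw14} give $C=2.42$. The observed values $\Lambda=4.24\times10^{-66}\,\text{eV}^2$ and $t_0=13.80$ Gyr~\cite{planck}, for which $\rho_\Lambda=(2.24\times10^{-3}\,\text{eV})^4$, would require $C=1.86$.
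\par
We can solve (\ref{ric}) exactly in the radiation era. With $\omega=1/3$ and $y=tH$ it reads
\begin{equation}
\begin{split}
t\dot y&=-2(y-y_+)(y-y_-),\\
y_\pm&=\frac14\pm\sqrt{\frac1{16}+\frac C3},
\end{split}
\end{equation}
so that $(y-y_+)/(y-y_-)\propto t^{-2(y_+-y_-)}$. Here $y_-<0$ and $2(y_+-y_-)>1$. Every expanding solution therefore approaches $y_+$ faster than $1/t$, and it has more than thirty decades in $t$ in which to do so before big bang nucleosynthesis (BBN). At that time $a\propto t^{y_+}$ and $\Omega_\Lambda\equiv\Lambda/(3H^2)=1-1/(2y_+)$, which is equivalent to
\begin{equation}
C=\frac{3\,\Omega_\Lambda}{4(1-\Omega_\Lambda)^2}.
\label{comega}
\end{equation}
This is the scaling solution of Freese et al.~\cite{freese}. For a vacuum that decays into photons, Birkel and Sarkar~\cite{bs} find from the light element abundances that $\rho_\Lambda/(\rho_\gamma+\rho_\Lambda)\le0.13$. Hence $\Omega_\Lambda\le0.13$ and $C<0.13$.
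\par
The values $C=2.42$ and $1.86$ give instead $\Omega_\Lambda=0.58$ and $0.53$. Indeed, for any $C>3/2$ we have $y_+>1$, so that the expansion would accelerate throughout the radiation era. Thus no choice of $t_{tr}$ and no particle spectrum makes (\ref{dil}) agree both with BBN and with the present value of $\Lambda$.
\par
The value $\Omega_\Lambda(t_{BBN})\cong1.3\times10^{-3}$ in Ref.~\cite{bw14} comes from setting $H=1/(2t')$, with $t'=\gamma t$ and $\gamma=1/50$, while keeping $\Lambda=C/t^2$. But then $t'$ is the proper time and $\Lambda=C\gamma^2/t'^2$. The age of the universe is also a proper time, so the factor $\gamma^2=4\times10^{-4}$ must multiply the estimate of $\rho_\Lambda(t_0)$ as well. We therefore need a determination of $\Lambda$ that does not use (\ref{dil}).

\section{\bf Vacuum Energy and $\lambda_*$ in Resummed Quantum Gravity}
We first state what we take from Refs.~\cite{drkuniv,bw14}. Let $G_N=1/M_{Pl}^2$, with $M_{Pl}=1.2209\times10^{19}$ GeV. A bosonic degree of freedom of mass $m$ contributes to $\Lambda$ the Euclidean integral
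\begin{equation}
\Lambda_s=-8\pi G_N\int\frac{d^4k}{(2\pi)^4}\,
\frac{k_0^2\,e^{-\frac{k^2}{\pi M_{Pl}^2}\ln(1+k^2/m^2)}}{k^2+m^2},
\label{vac}
\end{equation}
and a fermionic one contributes $-\Lambda_s$.
\par
For a massless particle $m$ is replaced by $m_0=\sqrt2\,m_g$. Here $m_g$ is the gravitational infrared cut-off, which Ref.~\cite{drkuniv} fixes at $3.1\times10^{-33}$ eV from the observed cosmological constant. The connection with $\Lambda$ is seen by setting $g_{\mu\nu}=\eta_{\mu\nu}+2\kappa h_{\mu\nu}$, with $\kappa^2=8\pi G_N$ and $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\eta_{\mu\nu}h^\rho{}_\rho$. The term $-\Lambda\sqrt{-g}/\kappa^2$ then contains $\Lambda h^{\mu\nu}\bar h_{\mu\nu}$, while the kinetic term is $\frac12h^{\mu\nu,\lambda}\bar h_{\mu\nu,\lambda}$. This gives a squared mass of magnitude $2\Lambda$.\footnote{About flat space this term is tachyonic for $\Lambda>0$~\cite{wett}. Its use as a real cut-off is part of the RQG prescription that we assume.} We therefore write, for $\Lambda>0$,
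\begin{equation}
m_0^2=\zeta\Lambda .
\label{ir}
\end{equation}
We use $\zeta=4$ in numerical work, and our derivations hold for $1\le\zeta\le7$.
\par
On averaging $k_0^2\to k^2/4$ and setting $u=k^2/(\pi M_{Pl}^2)$, $\mu=m^2/(\pi M_{Pl}^2)$, we get
\begin{equation}
\begin{split}
\frac{\Lambda_s}{8\pi G_N}&=-\frac{M_{Pl}^4}{64}J(\mu),\\
J(\mu)&=\int_0^\infty\frac{u^2\,du}{u+\mu}\left(1+\frac u\mu\right)^{-u}.
\end{split}
\label{jdef}
\end{equation}
Refs.~\cite{drkuniv,bw14,bw15,bw20} use the leading logarithm $J\cong1/\ln^2\mu$.\footnote{Subleading logarithms are kept in Ref.~\cite{drkuniv} for a different integral, the one that determines $g_*$.} Because $\Lambda$ will depend exponentially on sums of these integrals, we need more. We show that $J$ is monotonic, and then we bound $J$ and its derivative.
\par
For monotonicity, put $L=\ln(1+u/\mu)$ and change the integration variable to $z=uL$. Since $dz/du=L+u/(u+\mu)$ and $u/(u+\mu)=1-e^{-L}$, we find
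\begin{equation}
J=\int_0^\infty\frac{z\,e^{-z}\,dz}{L+L^2/(1-e^{-L})},\qquad L(e^L-1)=\frac z\mu .
\label{mono}
\end{equation}
At fixed $z$, $L$ decreases strictly from $\infty$ to $0$ as $\mu$ grows. The denominator increases strictly with $L$ from $0$ to $\infty$. By monotone convergence, $J$ thus increases strictly from $0$ to $\infty$ on $0<\mu<\infty$. It is smooth there by (\ref{jdef}).
\par
For the bounds, define $\ell=\ell(\mu)>0$ by
\begin{equation}
\mu=\frac{e^{c-\ell}}{\ell},\qquad c=\psi(3)=\frac32-\gamma_E\cong0.92278,
\label{ell}
\end{equation}
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. Put $u=v/\ell$ and $X=v(\ln v-c)$, so that $u\ln(u/\mu)=v+X/\ell$ exactly. Let $\langle\cdot\rangle_p$ denote the average with the probability density $v^{p-1}e^{-v}/\Gamma(p)$. Then (\ref{jdef}) becomes
\begin{equation}
\ell^2J=\left\langle e^{-X/\ell}\,(1+\mu/u)^{-1-u}\right\rangle_2 .
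\label{avg}
\end{equation}
The standard gamma integrals give
\begin{equation}
\begin{split}
\langle X\rangle_2&=2[\psi(3)-c]=0,\qquad \langle1/v\rangle_2=1,\\
\langle X^2\rangle_2&=6\left[\psi'(4)+\tfrac19\right]=\pi^2-\tfrac{15}{2},
\end{split}
\end{equation}
and the minimum of $X$ is $-e^{c-1}>-1$.
\par
For a lower bound we use $\ln(1+\mu/u)\le\mu/u$ and Jensen's inequality in (\ref{avg}). For an upper bound we drop the last factor in (\ref{avg}) and use Taylor's theorem in the form $e^{-x}\le1-x+\frac12x^2e^{1/\ell}$ for $x\ge-1/\ell$. We obtain, for every $\mu>0$,
\begin{equation}
e^{-\mu(\ell+1)}\le\ell^2J(\mu)\le1+\frac{2\pi^2-15}{4\ell^2}\,e^{1/\ell}.
\label{bounds}
\end{equation}
For $\ell\ge20$ we have $\mu<3\times10^{-10}$, and the right side is less than $1+1.246/\ell^2$. For every SM particle $\ell>75$, so that $J=1/\ell^2$ holds to $2.3$ parts in $10^4$.
\par
For the derivative, differentiation of (\ref{jdef}) gives
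\begin{equation}
\mu J'(\mu)=\int_0^\infty\frac{u^2(u^2-\mu)}{(u+\mu)^2}\left(1+\frac u\mu\right)^{-u}du .
\end{equation}
The $u^4$ term equals $2\ell^{-3}\langle e^{-X/\ell}(1+\mu/u)^{-2-u}\rangle_3$. As $\langle X\rangle_3=1$ and $\langle1/v\rangle_3=1/2$, Jensen's inequality bounds it below by $2\ell^{-3}e^{-1/\ell-\mu(\ell+1)}$. The other term has magnitude at most $(\mu/\ell)\int_0^\infty e^{-v-X/\ell}dv\le\mu e^{1/\ell}/\ell$. Since $2e^{-1/20}>1.902$, it follows that
\begin{equation}
\mu J'(\mu)\ge1.9/\ell^3\qquad(\ell\ge20).
\label{deriv}
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{lrrr}
\hline
$j$ & $m_j$ (GeV) & $(-1)^{F_j}n_j$ & $\ell_j$\\
\hline
$\nu$'s & $3\times10^{-9}$ & $-12$ & 124.39\\
$e$ & $5.1\times10^{-4}$ & $-4$ & 100.52\\
$\mu$ & 0.106 & $-4$ & 89.95\\
$\tau$ & 1.78 & $-4$ & 84.38\\
$u$ & $5.1\times10^{-3}$ & $-12$ & 95.96\\
$d$ & $8.9\times10^{-3}$ & $-12$ & 94.86\\
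$s$ & 0.17 & $-12$ & 89.02\\
$c$ & 1.3 & $-12$ & 85.00\\
$b$ & 4.5 & $-12$ & 82.54\\
$t$ & 174 & $-12$ & 75.33\\
$W^\pm$ & 80.4 & 6 & 76.85\\
$Z$ & 91.19 & 3 & 76.60\\
Higgs & 126 & 1 & 75.96\\
\hline
\end{tabular}
\end{center}
\caption{The massive SM states, with the input masses of Ref.~\cite{drkuniv}. Here $F_j$ is the fermion number and $n_j$ the number of degrees of freedom. By (\ref{ell}), $\ell+\ln\ell=89.9649-2\ln(m/\text{GeV})$.}
\label{tab1}
\end{table}

\par
We now sum over the SM. For direct comparison we keep the masses of Ref.~\cite{drkuniv}, listed in Table~\ref{tab1}. The sums of $n_j/\ell_j^2$ are $1.1916\times10^{-2}$ for the fermions and $1.701\times10^{-3}$ for the massive bosons. By (\ref{bounds}),
\begin{equation}
\begin{split}
A_{SM}&\equiv-\sum_{\text{massive SM}}(-1)^{F_j}n_jJ(\mu_j),\\
1.021&\times10^{-2}<A_{SM}<1.022\times10^{-2}.
\end{split}
\label{asm}
\end{equation}
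The photon, the gluons and the graviton supply $n_0=2+16+2=20$ massless states. With this counting and the cut-off of Ref.~\cite{drkuniv}, the leading logarithm gives $W\equiv\sum_j(-1)^{F_j}n_jJ(\mu_j)=-9.194\times10^{-3}$ for the sum over all states, which reproduces the value in Ref.~\cite{bw14}. The full integral gives $W=-9.95\times10^{-3}$.
\par
The running couplings of Refs.~\cite{drkuniv,bw15} can be written as
\begin{equation}
\begin{split}
G_N(k)&=\frac{g_*}{k^2+g_*M_{Pl}^2},\\
\Lambda(k)&=\lambda_*(k^2+g_*M_{Pl}^2),
\end{split}
\label{run}
\end{equation}
with $g_*=360\pi/c_{2,eff}\cong0.0442$, $\lambda_*=-c_{2,eff}W/2880$ and $c_{2,eff}\cong2.56\times10^4$. For the same inputs, our evaluation of $J$ thus changes $\lambda_*$ from $0.0817$ to $0.0885$.

\section{\bf Determination of $\Lambda$ and Constraints on SUSY GUTs}
We begin by putting the best existing estimate in closed form. The condition of Ref.~\cite{bw15} is $k_{tr}^2=\frac5{12}\Lambda(k_{tr})$, with $k_{tr}=1/t_{tr}$. By (\ref{run}) it has a solution for $0<\lambda_*<12/5$, and there $G_N(k_{tr})/G_N=1-5\lambda_*/12$. The dilution law then gives
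\begin{equation}
\rho_\Lambda(t_0)=\frac{3M_{Pl}^2}{10\pi t_0^2}\,\frac1{1-5\lambda_*/12}.
\label{closed}
\end{equation}
With $t_0=13.7$ Gyr as in Ref.~\cite{bw15}, every spectrum with $0<\lambda_*\le0.1$ yields $\rho_\Lambda^{1/4}=(2.40\text{--}2.42)\times10^{-3}$ eV. The closeness of this number to experiment therefore comes from the inputs $t_0$ and $5/12$, and it tests little in the loop calculation beyond the sign. Moreover, (\ref{closed}) has $C>12/5$ for every spectrum, which Section 2 excludes.
\par
We now drop the dilution law. We identify the $\Lambda$ in (\ref{ir}) with the constant that the vacuum loops produce in the normal-ordered Einstein equation of Ref.~\cite{bw14}. Let $V$ denote any further constant energy density, such as that of a broken-symmetry vacuum, and define
\begin{equation}
A=\frac{64V}{M_{Pl}^4}-\sum_{\text{massive}}(-1)^{F_j}n_jJ(\mu_j).
\label{adef}
\end{equation}
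The sum of all contributions is $64\rho_\Lambda/M_{Pl}^4=A-n_0J(\mu_0)$, while (\ref{ir}) gives $\mu_0=8\zeta\rho_\Lambda/M_{Pl}^4$. Hence we have the gap equation
\begin{equation}
\Phi(\mu_0)\equiv\frac{8\mu_0}{\zeta}+n_0J(\mu_0)=A .
\label{gap}
\end{equation}
By (\ref{mono}), $\Phi$ is continuous and increases strictly from $0$ to $\infty$. Thus {\em a solution with $\Lambda>0$ exists if and only if $A>0$, and it is then unique}.
\par
To find it, set $\sigma=\sqrt{n_0/A}$ and suppose that $\sigma\ge20$ and $1\le n_0\le20$. For $\ell\ge20$ the lower bound in (\ref{bounds}) gives
\begin{equation}
\Phi\ge\frac{n_0}{\ell^2}+\mu\left[\frac8\zeta-\frac{n_0(\ell+1)}{\ell^2}\right]\ge\frac{n_0}{\ell^2},
\end{equation}
because $8/\zeta\ge8/7$ and $n_0(\ell+1)/\ell^2\le1.05$. The upper bound, together with $8\mu\ell^4<4\times10^{-4}$, gives
\begin{equation}
\Phi\le\frac{n_0}{\ell^2}\left(1+\frac5{4\ell^2}\right).
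\end{equation}
The first inequality shows that $\Phi\ge A$ at $\ell=\sigma$. At $\ell=\sigma+5/(8\sigma)$ we have $\ell^2>\sigma^2+5/4$, and the second shows that $\Phi<A$. So $\ell_0=\ell(\mu_0)$ obeys
\begin{equation}
\sigma\le\ell_0\le\sigma+\frac5{8\sigma}.
\end{equation}
It follows that
\begin{equation}
1\ge\frac{\sigma}{\ell_0}e^{\sigma-\ell_0}\ge e^{-\frac5{8\sigma}\left(1+\frac1\sigma\right)}\ge1-\frac2{3\sigma}.
\end{equation}
Inserting this in (\ref{ell}), we arrive at our main result:
\begin{equation}
\begin{split}
\rho_\Lambda&=\frac{e^{3/2-\gamma_E}}{8\zeta}\,M_{Pl}^4\,\frac{e^{-\sigma}}{\sigma}\,(1-\delta),\\
\sigma&=\sqrt{n_0/A},\qquad 0\le\delta\le\frac2{3\sigma}.
\end{split}
\label{main}
\end{equation}
For $\zeta=4$ the numerical prefactor is $0.0786$. The exponential arises because the massless loops vanish only as $1/\ln^2(M_{Pl}^2/\Lambda)$ when $\Lambda\to0$. They can balance a small positive remainder $A$ only at an exponentially small $\Lambda$.
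\par
The observed $\Lambda$~\cite{planck} corresponds to $\mu_0=3.62\times10^{-122}$ and $\ell_0=274.93$, so that $\delta<0.25\%$. For $n_0=20$ it corresponds to
\begin{equation}
A=A_{obs}=2.646\times10^{-4}.
\label{aobs}
\end{equation}
Varying $\zeta$ from $1$ to $7$ changes this by about $1\%$ at most. Every $A$ in $(0,A_{obs}]$ gives a positive $\rho_\Lambda$ no larger than the observed one, and the width of this interval is $2.6\%$ of $A_{SM}$. If $m_0$ were held fixed, the corresponding width would be $64\rho_\Lambda/M_{Pl}^4=7\times10^{-122}$. Self-consistency therefore widens the interval by a factor of more than $10^{117}$.
\par
As in Ref.~\cite{bw14}, we allow no bare term of Planck size. We take $|V|\le M_{GUT}^4$ with $M_{GUT}=4\times10^{16}$ GeV, so that $V$ contributes less than $10^{-8}$ to $A$. The SM alone then has $\sigma\cong44$ and $m_0\sim10^9$ GeV, which is unacceptable.\footnote{It also lies outside the domain of (\ref{gap}), since the separation into massive and massless states presumes that $m_0$ is below all non-zero masses. At (\ref{aobs}) we have $m_0\cong4\times10^{-33}$ eV.} New bosons are needed. Taking all new states to be massive, we get from (\ref{asm}) and (\ref{aobs}) the sum rule
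\begin{equation}
\sum_{\text{new}}(-1)^{F_j}n_jJ(\mu_j)=9.95\times10^{-3}.
\label{sumrule}
\end{equation}
By (\ref{bounds}), a single real scalar with $\ell\cong10.1$, that is, with a mass near $7\times10^{16}$ GeV, would satisfy it.
\par
What does this imply for a susy GUT? Unbroken multiplets cancel in (\ref{adef}). We follow Ref.~\cite{bw14} in treating the superheavy multiplets as unbroken and in counting four states per neutrino. The known particles then have 96 fermionic and 30 bosonic states. Hence the $N_B$ new bosonic and $N_F$ new fermionic states in broken multiplets satisfy $N_B-N_F=66$, whatever the gauge group. We assume only that $N_B-N_F\ge64$, so as to cover lists which, like that in Ref.~\cite{bw14}, omit the two scalar partners of the goldstino. Let $m_B$ be the mass of the lightest new boson and $m_F$ that of the heaviest new fermion, and write $J[m]$ for $J(m^2/\pi M_{Pl}^2)$.
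\par
Suppose first that each new fermionic state can be paired with its own new bosonic state of equal or greater mass. By monotonicity no pair contributes positively to $A$, so that $A\le A_{SM}-64J[m_B]+10^{-8}$. At $30$ GeV we have $\ell=78.80$ and $64J>1.030\times10^{-2}$. Thus {\em every such spectrum with $m_B\ge30$ GeV has $A<0$ and is excluded}. In particular this excludes split supersymmetry, in which all the new scalars lie above all the new fermions.
\par
For an arbitrary ordering of the masses, monotonicity shows that $A>0$ requires
\begin{equation}
N_FJ[m_F]>(N_F+64)J[m_B]-1.022\times10^{-2}.
\label{susy}
\end{equation}
When the new fermions are the gluinos, neutralinos, charginos and gravitino, $N_F=16+8+8+4=36$. For $m_B=0.1,\,1,\,10$ TeV we have $\ell=76.42,\,71.87,\,67.33$. Then (\ref{susy}) and (\ref{bounds}) limit $\ell$ for the heaviest fermion to at most $72.22,\,62.78,\,55.16$ to the digits shown, so that
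\begin{equation}
m_F\gtrsim\begin{cases}0.8\ \text{TeV},& m_B\ge0.1\ \text{TeV},\\
1.0\times10^2\ \text{TeV},& m_B\ge1\ \text{TeV},\\
4.8\times10^3\ \text{TeV},& m_B\ge10\ \text{TeV}.\end{cases}
\label{mf}
\end{equation}
These constraints use only $A>0$. Since $\lambda_*\propto A-n_0J(\mu_0)$, that condition is also necessary for a positive $\Lambda$ in Refs.~\cite{drkuniv,bw14,bw15}. They therefore apply to those analyses too, independently of the gap equation.
\par
The sum rule (\ref{sumrule}) goes further and fixes one mass in terms of the others. For comparison we use the spectrum chosen in Ref.~\cite{bw14} for the SO(10) model of Ref.~\cite{ravi}.\footnote{We make no claim that this illustrative spectrum satisfies current collider limits.} Its new bosons are 72 squark states at $1$ TeV, and 24 slepton and 4 Higgs states at $0.5$ TeV. Apart from the gravitino, its new fermions are 16 gluino states at $1.5$ TeV, 14 neutralino and chargino states at $0.5$ TeV, and 2 neutralino states at $0.4$ TeV. At $0.4,\,0.5,\,1.5$ TeV we have $\ell=73.68,\,73.24,\,71.07$. The bosons sum to $1.9157\times10^{-2}$ and the fermions to $6.145\times10^{-3}$, so that
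\begin{equation}
A=-(2.796\pm0.006)\times10^{-3}+4J[m_{3/2}],
\label{model}
\end{equation}
where $m_{3/2}$ is the gravitino mass and the error follows from (\ref{bounds}).
\par
Ref.~\cite{bw14} considers two ways to make the vacuum energy positive. In approach (A), $m_{3/2}=1.5$ TeV and the quark and lepton multiplets are doubled, with the 96 new scalar states at $0.5$ TeV and the 96 new fermionic states at $M_{\text{High}}$. Eq.~(\ref{aobs}) then requires $J[M_{\text{High}}]=2.100\times10^{-4}$, or $\ell=69.0$. In approach (B) only the gravitino is made heavy, and (\ref{aobs}) requires $J[m_{3/2}]=7.65\times10^{-4}$, or $\ell=36.16$. We find
\begin{equation}
\begin{split}
\text{(A)}&\quad M_{\text{High}}\cong4.3\ \text{TeV},\\
\text{(B)}&\quad m_{3/2}\cong8.0\times10^{10}\ \text{GeV},
\end{split}
\label{masses}
\end{equation}
each to about $3\%$ or better for the stated inputs. These replace the values $3.4\times10^3$ TeV and $2.3\times10^{15}$ GeV of Ref.~\cite{bw14}. In approach (B), $A$ vanishes at $m_{3/2}\cong3.4\times10^{10}$ GeV. The gravitino mass can thus range over more than a factor of two while $\rho_\Lambda$ stays positive and no larger than its observed value.
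\par
We turn to consistency checks, beginning with the energies of broken-symmetry vacua. These are no longer diluted by the expansion, so their effect must be examined anew. Differentiating (\ref{gap}) and using (\ref{deriv}), we have for $\ell_0\ge20$
\begin{equation}
\begin{split}
0<\frac{\partial\ln\rho_\Lambda}{\partial V}&=\frac{64/M_{Pl}^4}{8\mu_0/\zeta+n_0\mu_0J'(\mu_0)}\\
&\le\frac{34\,\ell_0^3}{n_0M_{Pl}^4}.
\end{split}
\label{stab}
\end{equation}
For $n_0=20$ and $\ell_0\le276$ this is below $3.6\times10^7/M_{Pl}^4$. About the observed value, a shift of $V$ by $(246\,\text{GeV})^4$ therefore changes $\rho_\Lambda$ by a fraction less than $10^{-59}$. A shift by $M_{GUT}^4$, which is some $10^{113}$ times $\rho_\Lambda$ itself, changes it by less than $0.5\%$. In both cases a slight change of $m_0$ in the massless loops absorbs the shift.
\par
As for BBN and covariance, the solution (\ref{main}) is constant in time. Once $G_N$ has stopped running, the right side of the second equation in (\ref{frw}) vanishes and matter is covariantly conserved. The vacuum has $\omega=-1$, and the expansion history is that of the standard $\Lambda$CDM model. At $t=1$ s we get $\Omega_\Lambda=\frac43\Lambda t^2\cong10^{-35}$, with no rescaling of the time coordinate.
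\par
The input masses matter only logarithmically. Lowering the neutrino masses from $3$ eV to $0.05$ eV lowers $A_{SM}$ by $9\times10^{-5}$ and raises the gravitino mass in (\ref{masses}) by about $30\%$. One might also cut off the gluons at the confinement scale. They would then move into $A$, and (\ref{main}) would hold with $n_0=4$, for which $A_{obs}=5.3\times10^{-5}$. Both changes decrease $A_{SM}$, so the exclusions and the bounds (\ref{mf}) remain valid.
\par
We close with what remains open. First, our error bounds control the solution of the one-loop equation, and they say nothing about higher loops. A factor of ten in $\rho_\Lambda$ corresponds to a change of only $4\times10^{-6}$ in $A$. At this order (\ref{main}) is therefore better suited to constraining a spectrum from $\Lambda$ than to predicting the digits of $\Lambda$ from a spectrum. Second, we have assumed (\ref{ir}) only for $\Lambda>0$, so we have not explained the sign of $\Lambda$. It is also essential that the cut-off follow $\Lambda$ rather than the instantaneous curvature, and a derivation of this in an expanding background is still needed. Third, with the self-consistent cut-off (\ref{run}) gives $g_*\lambda_*=G_N\Lambda\cong3\times10^{-122}$. Both fixed point values stay positive, but $\lambda_*$ is too small to drive the inflation of Ref.~\cite{reuter2} when $k$ is of order $H$, so that inflation would need another source.

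\begin{thebibliography}{99}
\bibitem{wein1} S. Weinberg, in {\it General Relativity, an Einstein Centenary Survey}, eds. S.W. Hawking and W. Israel (Cambridge Univ. Press, Cambridge, 1979) p. 790.
\bibitem{reuter} M. Reuter, Phys. Rev. D57 (1998) 971; O. Lauscher and M. Reuter, Phys. Rev. D66 (2002) 025026; D.F. Litim, Phys. Rev. Lett. 92 (2004) 201301.
\bibitem{eich} A. Eichhorn, arXiv:2606.21522.
\bibitem{bw1} B.F.L. Ward, Mod. Phys. Lett. A17 (2002) 2371; Open Nucl. Part. Phys. J. 2 (2009) 1.
\bibitem{bw2i} B.F.L. Ward, Mod. Phys. Lett. A23 (2008) 3299.
\bibitem{yfs} D.R. Yennie, S.C. Frautschi and H. Suura, Ann. Phys. 13 (1961) 379.
\bibitem{drkuniv} B.F.L. Ward, Phys. Dark Univ. 2 (2013) 97, arXiv:1008.1046.
\bibitem{bw14} B.F.L. Ward, arXiv:1409.1557.
\bibitem{reuter1} A. Bonanno and M. Reuter, Phys. Rev. D65 (2002) 043508.
\bibitem{reuter2} A. Bonanno and M. Reuter, arXiv:0706.0174; J. Phys. Conf. Ser. 140 (2008) 012008.
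\bibitem{bz} V. Branchina and D. Zappal\`a, Gen. Rel. Grav. 42 (2010) 141.
\bibitem{bw15} B.F.L. Ward, Mod. Phys. Lett. A30 (2015) 1550206, arXiv:1507.00661.
\bibitem{bw20} B.F.L. Ward, arXiv:1811.00903; arXiv:2012.14328.
\bibitem{tv} T.R. Taylor and G. Veneziano, Phys. Lett. B228 (1989) 311.
\bibitem{tw} N.C. Tsamis and R.P. Woodard, Phys. Lett. B301 (1993) 351.
\bibitem{wett} C. Wetterich, arXiv:1704.08040; arXiv:1802.05947.
\bibitem{bss} F. Bauer, J. Sol\`a and H. \v{S}tefan\v{c}i\'c, JCAP 1012 (2010) 029.
\bibitem{amm} S. Alexander, M. Mbonye and J.W. Moffat, hep-th/0406202; J.W. Moffat, hep-th/0410250.
\bibitem{bdm} S. Bellucci and S. De Matteo, arXiv:2609.10814.
\bibitem{zeld} Ya.B. Zeldovich, Sov. Phys. Usp. 11 (1968) 381.
\bibitem{planck} N. Aghanim et al. (Planck Collaboration), Astron. Astrophys. 641 (2020) A6.
\bibitem{freese} K. Freese, F.C. Adams, J.A. Frieman and E. Mottola, Nucl. Phys. B287 (1987) 797.
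\bibitem{bs} M. Birkel and S. Sarkar, Astropart. Phys. 6 (1997) 197, astro-ph/9605055.
\bibitem{ravi} P.S. Bhupal Dev and R.N. Mohapatra, Phys. Rev. D82 (2010) 035014.
\end{thebibliography}

\end{document}
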